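\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{assumptions}[Thm]{Assumptions}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Supp}{\operatorname{Supp}}

\title[Smooth limits of del Pezzo manifolds]{Smooth limits of cubic hypersurfaces and other del Pezzo manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a compact complex manifold which is a limit of smooth cubic fourfolds or fivefolds is again a cubic. The limit is not assumed to be K\"ahler. The same holds for intersections of two quadrics and for linear sections of $Gr(2,5)$ in these dimensions. In higher dimensions we obtain the result under a condition on the limit of the hyperplane system.
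\end{abstract}
\maketitle

\section{Introduction}
By a \emph{family} we mean a proper holomorphic submersion $\pi:\mX\to\DD$ onto a disc, with connected fibers $X_t$. No K\"ahler condition is imposed. The following theorem is classical.

\begin{Thm}[\cite{si89} and \cite{hw95}]
If $X_t\cong\PP^n$ for all $t\neq0$, then $X_0\cong\PP^n$. If $X_t$ is a smooth quadric of dimension $n\geq3$ for all $t\neq 0$, then so is $X_0$.
\end{Thm}

The first statement is due to Siu and the second to Hwang. The difficulty in both is that $X_0$ is a priori only Moishezon, and may contain curves of zero or negative degree. Much more is known when $X_0$ is K\"ahler \cite{hm98}, \cite{li26a}; see \cite{li26b} for nonnegative Kodaira dimension.

Projective spaces and quadrics are the Fano $n$-folds of index at least $n$ \cite{ko73}. This paper concerns the next case, that of index $n-1$. Here a \emph{del Pezzo manifold of degree $d$} will be a projective manifold of dimension $n\geq3$ with $\Pic=\ZZ\cdot L$, where $L$ is ample, $K=-(n-1)L$ and $L^n=d\geq3$. By the classification of Iskovskikh and Fujita \cite[\S8]{fu90}, it is a cubic hypersurface $(d=3)$, an intersection of two quadrics $(d=4)$, or a linear section of $Gr(2,5)$ $(d=5)$, and $|L|$ embeds it in $\PP^{n+d-2}$.

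\begin{Thm}\label{main}
Let $\pi:\mX\to\DD$ be a family of relative dimension $n\leq5$. If $X_t$ is a del Pezzo manifold of degree $d$ for all $t\neq0$, then so is $X_0$.
\end{Thm}

\begin{Cor}
Every smooth limit of cubic fourfolds is a cubic fourfold, and every smooth limit of cubic fivefolds is a cubic fivefold.
\end{Cor}

The closest earlier result is that of Nakamura \cite{na96}, who studied Moishezon threefolds of index two and treated limits of cubic threefolds; see also \cite[\S5]{ko91} and \cite{na94}. We claim novelty only for $n\geq4$.

Theorem \ref{main} is a special case of a statement valid in all dimensions. The hyperplane bundles of the $X_t$ specialize to a generator $L$ of $\Pic X_0$. Their sections specialize to a subspace $V\subset H^0(X_0,L)$ of dimension $n+d-1$, see Lemma \ref{limit}. Let $\psi:X_0\dashrightarrow\PP^{n+d-2}$ be the map defined by $V$.

\begin{Thm}\label{general}
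Let $\pi:\mX\to\DD$ be a family whose fibers $X_t$, $t\neq0$, are del Pezzo manifolds of degree $d$ and dimension $n\geq 3$. Let $q$ be the dimension of the image of $\psi$.
\begin{enumerate}
\item We always have $q\geq3$.
\item If $q\geq n-2$, then $X_0$ is a del Pezzo manifold of degree $d$.
\item The conclusion of {\rm(2)} also holds if $T_{X_0}$ is slope semistable.
\end{enumerate}
\end{Thm}

The slope of a sheaf of rank $r$ and determinant $jL$ is understood to be $j/r$. We have not been able to exclude the range $3\leq q\leq n-3$, so for $n\geq6$ our result remains conditional.

As in the work of Koll\'ar and Nakamura, we start from the fact that all members of $|L|$ are irreducible. The main step is to show that $\psi$ is generically finite. If it is not, its fibers form a foliation whose index is at least its rank. On a projective manifold one would now use the characterizations of $\PP^n$ by Wahl \cite{wa83} and Araujo--Druel--Kov\'acs \cite{adk08}, but these require $L$ to be ample. We work instead on the minimal resolution of a general leaf, which is projective when the leaf has dimension at most two. A rational curve of minimal degree shows that this resolution is a projective space. We then linearize the foliation at a point of the base locus. The linear model leaves room for at most $n$ sections of $L$ that are constant along the leaves, which is too few. Once $\psi$ is generically finite, adjoint linear systems control its base locus and the curves it contracts.

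Section \ref{systems} contains general facts about linear systems on $X_0$. Leaves of dimension one and two are treated in Section \ref{leaves}. In Section \ref{finite} we prove Theorem \ref{general}, apart from the case in which $\psi$ maps onto a quadric. That case is excluded in Section \ref{quadrics}.

\section{Linear systems on the central fiber}\label{systems}
We use freely that a Moishezon manifold has a smooth projective modification and satisfies the Hodge decomposition \cite{ue75}. In this section and the next, $X$ is any manifold with the following properties.

\begin{assumptions}\label{assu}
$X$ is a Moishezon manifold of dimension $n\geq3$ with $b_1(X)=0$ and $H^0(X,\Omega^2_X)=0$. Moreover $\Pic X=\ZZ\cdot L$, where $L$ is big and $K_X=-(n-1)L$.
\end{assumptions}

\begin{Lem}\label{limit}
In the situation of Theorem \ref{general} there is a line bundle $\mL$ on $\mX$ with $K_{\mX/\DD}=-(n-1)\mL$. The fiber $X_0$, with $L=\mL|_{X_0}$, satisfies Assumptions \ref{assu}, and $L^n=d$. The image $V$ of $(\pi_*\mL)_0$ in $H^0(X_0,L)$ has dimension $n+d-1$.
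\end{Lem}
\begin{proof}
The family is topologically trivial. So $b_1(X_0)=0$, $H^2(\mX,\ZZ)=H^2(X_0,\ZZ)=\ZZ$, and $c_1(K_{\mX/\DD})$ is divisible by $n-1$. The Kummer sequence gives $\mL$, and $L^n=d$. By semicontinuity $L$ is big, so $X_0$ is Moishezon. Since $b_1=0$ and $b_2=1$, the Hodge decomposition gives $H^1(\mO)=H^2(\mO)=H^0(\Omega^2)=0$. Hence $\Pic X_0=H^2(X_0,\ZZ)=\ZZ\cdot L$. Finally, $\pi_*\mL$ is locally free of rank $n+d-1$, and $\pi_*\mL/t\,\pi_*\mL$ injects into $H^0(X_0,L)$.
\end{proof}

Since $L$ is big, every nonzero effective divisor on $X$ lies in $|kL|$ for some $k\geq1$. In particular, \emph{every member of $|L|$ is a prime divisor}. Also, $L$ is big on every subvariety through a general point of $X$. So $L\cdot C\geq1$ for every irreducible curve $C$ through a general point.

Let $W\subset H^0(X,L)$ be a subspace of dimension at least two. Its base locus $\Bs W$ has codimension at least two. Choose a smooth projective modification $\mu:Y\to X$ resolving $W$, and write
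\[ \mu^*L=H+F, \]
where $H$ is the free part and $F$ is the fixed part. The divisor $F$ is $\mu$-exceptional. Let $Y\to Z$ be the Stein factorization of the morphism given by $W$. It induces a morphism $X\setminus\Bs W\to Z$. Let $\tilde Z\to Z$ be a resolution, minimal if $Z$ is a surface. We replace $Y$ by a higher model whenever convenient; in particular we have a morphism $\varphi:Y\to\tilde Z$. The hyperplane class on $\tilde Z$ is again denoted by $H$. Note that $H^1(\tilde Z,\mO)=0$ and $H^0(\tilde Z,H)\subset H^0(X,L)$.

Put $q(W)=\dim Z$. Let $g(W)$ be the genus of the curve cut out on $\tilde Z$ by $q(W)-1$ general members of $W$.

\begin{Lem}\label{adjoint}
Let $M$ be a projective manifold of dimension $m\geq2$ with $H^1(M,\mO_M)=0$. Let $C$ be the intersection of general members $H_1,\dots,H_{m-1}$ of free and big linear systems. Then $C$ is a smooth connected curve, and
\[ H^0(M,K_M+H_1+\dots+H_{m-1})\to H^0(C,K_C) \]
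is surjective. If $C$ is rational and all $H_i$ lie in one system $|H|$, then $h^0(M,H)=m+H^m$.
\end{Lem}
\begin{proof}
The divisor $H_1$ is smooth and connected. If $m\geq3$, Kawamata--Viehweg vanishing gives $H^1(H_1,\mO)=0$ and $H^1(M,K_M+H_2+\dots+H_{m-1})=0$. If $m=2$, then $H^1(M,K_M)=0$. The surjectivity follows by induction. In the last situation $h^0(H)$ drops by exactly one at each restriction, and $h^0(C,H)=H^m+1$.
\end{proof}

\begin{Lem}\label{genus0}
If $g(W)=0$, then $|H|$ identifies $Z$ with a projective space or with a quadric of rank at least $5$. In particular $\dim W\leq q(W)+2$.
\end{Lem}
\begin{proof}
By Lemma \ref{adjoint} (or directly, if $Z$ is a curve), $|H|$ maps $Z$ finitely and birationally onto a variety of minimal degree. Such a variety is normal. It is a projective space, a quadric, or a cone over a rational normal scroll or the Veronese surface, the vertex being possibly empty \cite{eh87}. Unless it is as stated, it lies on a quadric of rank $3$ or $4$. This gives a relation $s_1s_2=s_3s_4$ among nonzero sections of $L$, with $s_1$ proportional to neither $s_3$ nor $s_4$. That is impossible, because the members of $|L|$ are prime.
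\end{proof}

\begin{Lem}\label{surface}
If $\dim W\geq5$, then $q(W)\geq3$.
\end{Lem}
\begin{proof}
Suppose that $q(W)\leq2$. By Lemma \ref{genus0} we have $g(W)\geq1$, so $\tilde Z$ is a surface. Pulling back forms gives an injection
\[ H^0(\tilde Z,K_{\tilde Z}+H)\to H^0(X,\Omega^2_X\otimes L). \]
Its image lies in a saturated subsheaf of rank one, which is a line bundle $kL$. If $g(W)\geq2$, the source has dimension at least two by Lemma \ref{adjoint}, so $k\geq1$. Then $(k-1)L\subset\Omega^2_X$ has a nonzero section, contrary to Assumptions \ref{assu}.

Hence $g(W)=1$, and $K_{\tilde Z}+H\sim E$ with $E\geq0$ and $H\cdot E=0$. Thus $E$ is exceptional over $Z$. As the resolution is minimal, $E^2=K_{\tilde Z}\cdot E\geq0$, so $E=0$. Therefore $H=-K_{\tilde Z}$ and $\tilde Z$ is rational. Let $M$ be a line if $\tilde Z=\PP^2$, and a fiber of a $\PP^1$-fibration otherwise. In the second case $H\cdot M=2$, so $h^0(H-M)\geq h^0(H)-3\geq2$. In both cases $M$ and $H-M$ move. Their pullbacks give a member of $|L|$ that is not prime, a contradiction.
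\end{proof}

\begin{Lem}\label{field}
Suppose that $g(W)\geq1$ and $f:=n-q(W)>0$. Then there are an integer $j\geq f$ and a section
\[ \sigma\in H^0(X,\wedge^fT_X\otimes L^{-j}), \]
nonvanishing in codimension one, which at a general point spans the top exterior power of the tangent space to the fiber of $X\dashrightarrow Z$.
\end{Lem}
\begin{proof}
Put $q=q(W)$. By Lemma \ref{adjoint}, $K_{\tilde Z}+(q-1)H$ has a nonzero section. Its pullback is a section of $\Omega^q_X\otimes L^{q-1}\cong\wedge^fT_X\otimes L^{-f}$. Divide it by the equation of its divisorial zeros.
\end{proof}

\begin{Lem}\label{base}
Let $1\leq a\leq n-1$. If $K_Y+aH+(n-1-a)\mu^*L$ has a nonzero section, then every component of $\Bs W$ has codimension at least $a+1$.
\end{Lem}
\begin{proof}
The hypothesis persists on higher models. The divisor in question is linearly equivalent to $K_{Y/X}-aF$, which is $\mu$-exceptional. A section of it is a meromorphic function on $X$ without poles, hence a constant. So $K_{Y/X}\geq aF$. Now take the divisor obtained by blowing up a component of $\Bs W$ of codimension $c$. Its coefficient in $K_{Y/X}$ is $c-1$, and its coefficient in $F$ is at least $1$.
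\end{proof}

\section{Leaves of dimension one and two}\label{leaves}
We keep Assumptions \ref{assu} and the notation of Section \ref{systems}. This section is devoted to the following result.

\begin{Prop}\label{key}
If $g(W)\geq1$ and $f=n-q(W)$ is $1$ or $2$, then $\dim W\leq n$.
\end{Prop}

Fix $j$ and $\sigma$ as in Lemma \ref{field}. In local arguments we trivialize $L$, so that the elements of $W$ become functions. Call a local holomorphic vector field \emph{vertical} if it annihilates the ratios of elements of $W$. If $f=1$, then $\sigma$ is vertical. If $f=2$, then the contraction $\iota_{d\gamma}\sigma$ is vertical for every local holomorphic function $\gamma$.

\begin{Lem}\label{eigen}
If $v$ is vertical, there is a holomorphic function $\lambda$ such that $v(x)=\lambda x$ for all $x\in W$.
\end{Lem}
\begin{proof}
The meromorphic function $v(x)/x$ does not depend on $x\in W\setminus\{0\}$. So it is holomorphic outside $\Bs W$, which has codimension at least two.
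\end{proof}

Let $z\in\tilde Z$ be general and let $Y_z=\varphi^{-1}(z)$. Let $\nu:P\to X$ be the normalization of $\mu(Y_z)$. For $x\in W$ not vanishing identically on $\mu(Y_z)$, let $\beta$ be the Cartier divisor of $\nu^*x$. It does not depend on $x$. The section $\sigma$ restricts to a meromorphic section of $-K_P-j\nu^*L$, whose divisor we call $\Delta$. The pair $(P,\Delta)$ is the log leaf of Araujo and Druel \cite{ad13}. The use of Seidenberg's theorem below follows \cite{adk08}.

\begin{Lem}\label{leaf}
We have $P\cong\PP^f$ and $\nu^*L=\mO(1)$, and $\Delta=\beta$ is a hyperplane.
\end{Lem}
\begin{proof}
We first show that $\Delta\geq0$ and $\Supp\beta\subset\Supp\Delta$. Work at a general point of a prime divisor $\Gamma\subset P$, with local equation $u$. If $f=1$, put $v=\sigma$. If $f=2$, choose a local function $\gamma$ on $X$ whose pullback is a coordinate on $\Gamma$, which is possible since $\nu$ is finite, and put $v=\iota_{d\gamma}\sigma$. In the coordinates $u$, respectively $(\gamma,u)$, we have
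\[ \sigma|_P=a\,\partial_u\quad\text{or}\quad \sigma|_P=a\,\partial_\gamma\wedge\partial_u,\qquad\text{and}\qquad v|_P=a\,\partial_u, \]
with $a$ meromorphic. A holomorphic vector field tangent to a reduced analytic set lifts holomorphically to its normalization \cite{se66}. So $a$ is holomorphic. If $\Gamma\subset\Supp\beta$, then $\nu^*x$ is a unit times a positive power of $u$. The equation $a\,\partial_u(\nu^*x)=\nu^*(\lambda x)$ then shows that $u$ divides $a$.

Let $\rho:P'\to P$ be the minimal resolution. It is a smooth Moishezon curve or surface, hence projective. Write
\[ -K_{P'}=j(\nu\rho)^*L+\Delta',\qquad \rho_*\Delta'=\Delta. \]
The divisor $-\Delta'$ is $\rho$-nef. By the negativity lemma \cite[Lemma 3.39]{km98}, $\Delta'$ is effective and contains every fiber of $\rho$ that it meets. Hence $\Supp\rho^*\beta\subset\Supp\Delta'$.

Now $-K_{P'}$ is big. So $P'$ is $\PP^1$, or $\PP^2$, or a surface with a $\PP^1$-fibration. Accordingly, let $C$ be $P'$, a general line, or a general fiber. The image of $C$ passes through a general point of $X$, so $\rho^*\beta\cdot C\geq1$. It follows that $\Delta'\cdot C\geq1$, and
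\[ -K_{P'}\cdot C=j\,\rho^*\beta\cdot C+\Delta'\cdot C\geq f+1. \]
This rules out the fibration. So $P'=P=\PP^f$, and equality holds. Thus $\beta$ and $\Delta$ have degree one, and they coincide because $\Supp\beta\subset\Supp\Delta$.
\end{proof}

The birational morphism $Y_z\to P$ is an isomorphism over a general point of $\beta$, and the strict transform of $\beta$ lies in $F$. As $z$ varies, these strict transforms sweep out a component $E$ of $F$. We denote them by $E_z$; they are the general fibers of $E\to\tilde Z$. Put $r=\dim\mu(E)$.

Let $p\in E$ be a general point and let $y=\mu(p)$. Choose $x\in W$ such that $u=\mu^*x$ is a local equation of $F$ at $p$. By Lemma \ref{leaf}, $u$ vanishes to order one along $E$. If $f=2$, choose also a function $\gamma$ vanishing at $y$ whose pullback is a coordinate on $E_{\varphi(p)}$ at $p$. Let $\zeta$ be a system of coordinates on $\tilde Z$ at $\varphi(p)$. Then $(\zeta,u)$, respectively $(\zeta,\gamma,u)$, are coordinates on $Y$ at $p$.

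\begin{Lem}\label{linear}
There are coordinates $(b_1,\dots,b_r,c_1,\dots,c_{n-r})$ on $X$ centered at $y$, and integers $w_i\geq1$, with the following properties. Put $B=\{c_1=\dots=c_{n-r}=0\}$.
\begin{enumerate}
\item The vector field $v=\sum w_ic_i\,\partial/\partial c_i$ satisfies $v(x)=x$ for all $x\in W$.
\item The functions $\mu^*b_i$ do not depend on $u$, and $\mu$ induces a submersion $(E,p)\to(B,y)$.
\item If $f=2$, then $\gamma$ is a function of the $b_i$, and $\mu$ maps the germs of the curves $E_z$ to integral curves of a nowhere vanishing vector field on $B$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $v=\sigma$ if $f=1$, and $v=\iota_{d\gamma}\sigma$ if $f=2$. Let $\lambda$ be the function of Lemma \ref{eigen}. Near $p$ the field $v$ corresponds to $\mu^*\lambda\cdot u\partial_u$. Since $\Delta$ is reduced, $\lambda(y)\neq0$. Divide $\sigma$ and $v$ by $\lambda$. Then $v(x)=x$ for all $x\in W$, and
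\begin{equation}\label{related}
\mu^*(v(h))=u\partial_u(\mu^*h)\qquad\text{for all }h\in\mO_{X,y}.
\end{equation}
In particular $v$ vanishes at $y$, so its flow defines a germ of automorphism of $(X,y)$ at every complex time. The flow of $u\partial_u$ at time $2\pi\sqrt{-1}$ is the identity. Since $\mu^*:\mO_{X,y}\to\mO_{Y,p}$ is injective, the same holds for $v$. So $v$ generates a circle action on the germ $(X,y)$, which can be linearized by averaging.

By (\ref{related}), a coordinate of weight $w$ pulls back to $u^w$ times a nonzero function independent of $u$. So all weights are nonnegative. Call $b_i$ the coordinates of weight zero and $c_i$ the others. Then $\mu$ maps $E$ into $B$. The differentials of the $\mu^*b_i$ are generically independent and do not involve $u$, so $E\to B$ is generically a submersion. Hence $\dim B=r$. As $p$ is general, $\mu|_E$ has rank $r$ at $p$. This proves (1) and (2).

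Let $f=2$. Since $v(\gamma)=0$, the function $\gamma$ depends only on the $b_i$. Near $p$ we have $\sigma=\partial_\gamma\wedge u\partial_u$. So the vertical field $\iota_{db_i}\sigma$ corresponds to $\partial_\gamma(\mu^*b_i)\cdot u\partial_u$. By Lemma \ref{eigen}, $\partial_\gamma(\mu^*b_i)=\mu^*\lambda_i$ for some $\lambda_i\in\mO_{X,y}$. Therefore $\mu|_E$ carries $\partial_\gamma$ to the vector field $\xi=\sum(\lambda_i|_B)\,\partial/\partial b_i$, and $\xi(\gamma)=1$.
\end{proof}

\begin{Lem}\label{center}
We have $r=f-1$.
\end{Lem}
\begin{proof}
The varieties $\mu(E_z)$ have dimension $f-1$ and sweep out $\mu(E)$. Suppose that $r\geq f$, so that they move. Then there is a nonconstant rational function $h$ on $\tilde Z$ whose value at a general point $z$ depends only on $\mu(E_z)$. One obtains $h$ from the Chow variety of a projective model of $\mu(E)$. We may take $p$ general with respect to $h$.

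If two points of $E$ near $p$ have the same image in $B$, then the corresponding varieties $\mu(E_z)$ coincide. This is clear for $f=1$, and follows from Lemma \ref{linear}(3) for $f=2$. So there is a holomorphic function $h_0$ on $B$ with $\varphi^*h=\mu^*h_0(b)$ on $E$ near $p$. Neither side depends on $u$, so the equality holds on a neighborhood of $p$ in $Y$. Thus $h$, regarded as a meromorphic function on $X$, is holomorphic at $y$.

Let $z=\varphi(p)$. Take a line $C\subset P=\PP^f$ that meets $\beta$ only at the image of $p$. The other points of $C$ map into $X\setminus\Bs W$, and from there to the general point $z$ of $Z$. So $h$ is holomorphic at these points as well. The polar divisor of $h$ is therefore disjoint from $\nu(C)$. But this divisor lies in $|kL|$ with $k\geq1$, and $\nu^*L\cdot C=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
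Let $S$ be the germ $\{b_1=\dots=b_r=0\}$ at $y$. By Lemma \ref{linear}(1), the restriction to $S$ of any $x\in W$ is a linear combination of the $c_i$ of weight one. It is enough to show that this restriction map is injective.

If $f=1$, then $r=0$ and $S=(X,y)$. If $f=2$, then $r=1$ and $S=\{\gamma=0\}$. Near $p$ we have $\mu^*x=u\,\bar x(\zeta)$ for some holomorphic function $\bar x$. If this vanishes for $\gamma=0$, then $\bar x=0$, and so $x=0$.
\end{proof}

\section{Base points and contracted curves}\label{finite}
We return to the family of Theorem \ref{general} and write $X=X_0$. The next proposition is proved in Section \ref{quadrics}.

\begin{Prop}\label{noquadric}
If $q(V)=n$, then $g(V)\geq1$.
\end{Prop}

\begin{Lem}\label{free}
If $q(V)=n$, then $V$ has no base points and $\psi$ is birational onto its image.
\end{Lem}
\begin{proof}
By Proposition \ref{noquadric} and Lemma \ref{adjoint}, $K_Y+(n-1)H$ has a nonzero section. So $\Bs V$ is finite, by Lemma \ref{base}.

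A general curve section of the image of $\psi$ spans a $\PP^{d-1}$. Its preimage in $Y$ is thus a curve of positive genus on which $H$ has at least $d$ sections. Hence $H^n\geq d$. On the other hand, $n$ general members of $V$ meet in a finite set. Their intersection number $L^n=d$ is the sum of $H^n$ and a positive contribution from each base point. So there are no base points. The image of $\psi$ is nondegenerate, so its degree is at least $d-1$. Since $2(d-1)>d$, the map $\psi$ is birational.
\end{proof}

By adjunction, $n-1$ general members of $V$ now meet in a smooth curve of genus one.

\begin{Lem}\label{fibers}
If $q(V)=n$, then the fibers of $\psi$ have dimension at most one.
\end{Lem}
\begin{proof}
Let $o\in\psi(X)$, and let $W\subset V$ be the space of linear forms vanishing at $o$. Then $\Bs W=\psi^{-1}(o)$ and $\dim W=n+d-2\geq n+1$.

Suppose that $q(W)<n$. Then $\psi(X)$ is a cone with vertex $o$, and the variety $Z$ attached to $W$ is the normalization of a general hyperplane section of $\psi(X)$. So $q(W)=n-1$ and $g(W)=1$, contradicting Proposition \ref{key}.

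Hence the free part $H$ of $\mu^*W$ is big. Any $n-2$ general members of $W$, together with one general member of $V$, span a general subspace of $V$ of dimension $n-1$. So they cut out a curve of genus one. By Lemma \ref{adjoint}, $K_Y+(n-2)H+\mu^*L$ has a nonzero section. Now apply Lemma \ref{base} with $a=n-2$.
\end{proof}

\begin{Lem}\label{ample}
If $q(V)=n$, then $\psi$ is finite.
\end{Lem}
\begin{proof}
Suppose that $\psi$ contracts an irreducible reduced curve $C$. Since $K_X=\psi^*\mO(1-n)$, Grauert--Riemenschneider vanishing gives $R^1\psi_*\mO_X=0$. By Lemma \ref{fibers}, $R^2\psi_*$ vanishes on the ideal sheaf of $C$. So $H^1(C,\mO_C)=0$, and $C\cong\PP^1$.

The normal bundle of $C$ in $\mX$ has rank $n$ and degree $-2$. Hence $C$ moves in $\mX$ in a family of dimension at least $\chi(N_{C/\mX})=n-2$. Its deformations have $\mL$-degree zero. Since $\mL$ is ample on $X_t$ for $t\neq0$, they all lie in $X$ and are contracted by $\psi$. By Lemma \ref{fibers}, only finitely many of them pass through any given point. So they sweep out a set of dimension at least $n-1$, and $\psi$ contracts a divisor $D$. Then $L^{n-1}\cdot D=0$. But $D\in|kL|$ with $k\geq1$, so $L^{n-1}\cdot D=kd>0$.
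\end{proof}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
We have $\dim V=n+d-1\geq n+2\geq5$, so (1) follows from Lemma \ref{surface}.

Suppose that $q<n$. Then $\dim V\geq q+3$, so $g(V)\geq1$ by Lemma \ref{genus0}. Proposition \ref{key} gives $q\leq n-3$. By Lemma \ref{field}, the tangent sheaf to the fibers of $\psi$ has slope $j/f\geq1$, whereas $T_X$ has slope $(n-1)/n$. Thus the hypothesis of (2) and the hypothesis of (3) each imply $q=n$.

If $q=n$, then $\psi$ is a finite morphism by Lemmas \ref{free} and \ref{ample}. So $L$ is ample, and $X$ is a del Pezzo manifold of degree $d$. This proves Theorem \ref{general}. If $n\leq5$, then $q\geq3\geq n-2$, and Theorem \ref{main} follows.
\end{proof}

\section{Quadrics}\label{quadrics}
It remains to prove Proposition \ref{noquadric}. Suppose throughout this section that $q(V)=n$ and $g(V)=0$. By Lemma \ref{genus0} we have $d=3$, and $\psi$ is birational onto a quadric $Q=\{\kappa=0\}\subset\PP^{n+1}$ of rank at least $5$.

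After shrinking $\DD$, a basis of $\pi_*\mL$ gives a meromorphic map
\[ \Psi:\mX\dashrightarrow\mX'=\{\Phi_t=0\}\subset\PP^{n+1}\times\DD. \]
Here $\Phi_t$ is a cubic form depending holomorphically on $t$, and $\Phi_0\neq0$. We have $\Phi_0=l\kappa$ for a linear form $l$. Put $\Lambda=Q\cap\{l=0\}$. This is a quadric of rank at least $3$, so it is normal with canonical singularities. Let $D\subset X$ be the prime divisor defined by $l\in V$.

For a divisorial valuation $w$ we write $A(w)$ for the log discrepancy. Let $\mathfrak b$ be the base ideal of $V$.

\begin{Lem}\label{residue}
The divisor $D$ is the only divisor contracted by $\psi$, and its discrepancy over $Q$ is $1$. Every divisorial valuation $w$ satisfies
\begin{equation}\label{lc}
A_X(w)\geq(n-1)\,w(\mathfrak b).
\end{equation}
\end{Lem}
\begin{proof}
The Poincar\'e residue trivializes $\omega_{\mX'/\DD}(n-1)$. The map $\Psi$ is an isomorphism over $t\neq0$, and a local isomorphism at a general point of $X$. So the residue pulls back to a trivialization of $K_{\mX/\DD}+(n-1)\mL$ outside a subset of codimension two, and hence everywhere. Let $\omega_Q$ be the generator of $K_Q+nH$ given by the residue on $Q$. Restricting to $t=0$, we find that $\psi^*(\omega_Q/l)$ trivializes $K_X+(n-1)L$.

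Thus the divisor of $\psi^*\omega_Q$ is $D$. Since $Q$ has terminal singularities, the first assertion follows. Comparing the orders of $\omega_Q/l$ on a common resolution of $X$ and $Q$ gives
\[ A_X(w)=A_{(Q,\Lambda)}(w)+(n-1)\,w(\mathfrak b). \]
The pair $(Q,\Lambda)$ is plt by inversion of adjunction \cite[Theorem 5.50]{km98}, so $A_{(Q,\Lambda)}(w)\geq0$.
\end{proof}

\begin{Lem}\label{smooth}
A general member of $V$ is smooth.
\end{Lem}
\begin{proof}
By Bertini's theorem we need only consider points of $\Bs V$. Applying (\ref{lc}) to the blow-up of a component of $\Bs V$ shows that $\dim\Bs V\leq1$. Applying it to the blow-up of a point shows that at each base point some member of $V$ is smooth, because $n<2(n-1)$.

Let $R\subset\Bs V$ be a curve. We claim that at a general point of $R$ the differentials of the elements of $V$ span a space of dimension at least two. Suppose not. Blow up $R$. Then blow up the intersection of the exceptional divisor with the strict transform of a member that is generically smooth along $R$. Over the general point of $R$ this produces a valuation $w$ with $A_X(w)=n$ and $w(\mathfrak b)\geq2$, contradicting (\ref{lc}).

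So a singularity at a given base point imposes at least one linear condition on $V$. It imposes at least two conditions, except at finitely many base points. The lemma follows by counting dimensions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noquadric}]
Suppose first that $n\geq4$. Extend a general element $x\in V$ to a section of $\mL$. By Lemma \ref{smooth}, after shrinking $\DD$ its zero locus is a family whose fibers over $t\neq0$ are smooth cubics of dimension $n-1$. The limit of the hyperplane system in this family is $V/\langle x\rangle$. It maps the central fiber birationally onto a hyperplane section of $Q$. So the new family satisfies the hypotheses of this section, and by induction we may assume that $n=3$.

Now $Q$ is smooth. Since $D$ has discrepancy $1$, it is obtained by blowing up the generic point of a curve $T\subset\Lambda$. In particular, $D$ is birational to $T\times\PP^1$.

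We claim that $T$ has geometric genus at most $4$. Let $m\geq1$ be maximal such that
\[ \Phi_t=l_t\kappa_t+t^mG_t \]
for forms $l_t,\kappa_t,G_t$ of degrees $1,2,3$, holomorphic in $t$, with $l_0=l$ and $\kappa_0=\kappa$. The maximum exists because the discriminant of $\Phi_t$ is nonzero and is divisible by $t^m$. By maximality, $G_0$ is not in the ideal $(l,\kappa)$. On $\mX$ we have $l_t\kappa_t=-t^mG_t$, and $l_t$ does not vanish identically on $X$. So $\kappa_t=t^ms$ for a section $s$ of $2\mL$, and $ls=-G_0$ on $X$. Hence $G_0$ vanishes on $D$, and so on $T$. Therefore $T$ is a component of $\Lambda\cap\{G_0=0\}$, a complete intersection curve of type $(2,3)$ in $\PP^3$. The dualizing sheaf of this curve has four independent sections, and the holomorphic forms on the normalization of $T$ inject into them. This proves the claim.

Let $Y$ be a smooth projective threefold with birational morphisms to $Q$ and to $X$. Let $E_i\subset Y$ be the divisors that are exceptional over $Q$; we may assume that they are smooth. Let $U$ be their complement, which is also an open subset of $Q$. The image of $H^3(Y,\QQ)$ in $H^3(U,\QQ)$ does not depend on the smooth compactification of $U$ \cite[II, 3.2.17]{de}. It is therefore zero, as $H^3(Q,\QQ)=0$. By \cite[III, 8.2.8]{de}, $H_3(Y,\QQ)$ is then spanned by the images of the $H_3(E_i,\QQ)$.

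The map $H_3(Y,\QQ)\to H_3(X,\QQ)$ is surjective. It kills the image of $H_3(E_i,\QQ)$ unless $E_i$ maps onto a divisor of $X$. By Lemma \ref{residue}, the only such $E_i$ is the strict transform of $D$. Its third Betti number is twice the genus of $T$. Hence $b_3(X)\leq8$. But $X$ is diffeomorphic to a cubic threefold, so $b_3(X)=10$. This contradiction completes the proof.
\end{proof}

\end{document}
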